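\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Why can a nonlocal population invade a local one?\\
A short proof of a theorem of Massaccesi and Valdinoci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}[c]{0.8\textwidth}\small
Abstract: {\sf Massaccesi and Valdinoci proved that, for a suitable
resource, a population dispersing by the Laplacian can be invaded by a
competitor dispersing by the fractional Laplacian. We give a short proof
of their theorem.

We choose the resident population first, as a weighted principal
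eigenfunction, and we read off the resource from the equation. When the
weight moves to the boundary, the normalized residents converge weakly
to zero, so their fractional energy tends to zero while their Dirichlet
energy equals one. This gives the instability. The proof works in every
bounded open set and in every dimension.}
\end{minipage}
\end{center}
\bigskip

MSC2020 Classification Numbers: 35Q92, 35R11, 92D25.

\bigskip

\begin{flushright}
{\footnotesize
{\it ``Invert, always invert.''}

Maxim attributed to C.~G.~J. Jacobi

}
\end{flushright}

\section{Introduction}

The purpose of this note is to explain, by an argument of about one
page, why a population that moves by long jumps can invade an
environment occupied by a population that moves by random walk.

A classical way to compare two dispersal strategies is to let two
species compete which are identical in every other respect. One of them,
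the resident, is at equilibrium. The other, the mutant, is rare, and one
asks whether it grows. Different rates of local diffusion were compared
in this way in~\cite{Ha,DHMP}, and local diffusion was compared with
dispersal by a convolution kernel in~\cite{KLS}. For a single species,
the effect of fractional diffusion on survival is studied
in~\cite{CDV,PV}.
\medskip

We consider the model of Massaccesi and Valdinoci~\cite{MV}. The
environment is a nonempty bounded open set $\Omega\subset\R^n$ with
hostile surroundings, and $\sigma:\Omega\to[0,+\infty)$ is a bounded
resource. For $s\in(0,1)$, the densities of the two populations satisfy
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
u_t=\Delta u+(\sigma-u-v)\,u & \text{in }\Omega,\\
v_t=-(-\Delta)^s v+(\sigma-u-v)\,v\quad & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,\\
v=0 & \text{in }\R^n\setminus\Omega.
\end{array}
\right.
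\end{equation}
The pair $(\tilde u,0)$ is an equilibrium when
\begin{equation}\label{logistic}
\Delta\tilde u+(\sigma-\tilde u)\,\tilde u=0\quad\text{in }\Omega,
\qquad \tilde u\in H^1_0(\Omega).
\end{equation}
As in~\cite{MV}, equations are understood in the weak sense. The main
result of~\cite{MV} is the following.

\begin{theorem}\label{MAIN}
Let $n\ge1$, let $\Omega\subset\R^n$ be a nonempty bounded open set and
let $s\in(0,1)$. Then one can find bounded functions
$\sigma,\tilde u:\Omega\to[0,+\infty)$, with $\tilde u\not\equiv0$,
such that:
\begin{itemize}
\item[{\rm(i)}] $\tilde u$ solves~\eqref{logistic} and is linearly
stable for this scalar equation, that is, the largest Dirichlet
eigenvalue of $\Delta+\sigma-2\tilde u$ is negative;
\item[{\rm(ii)}] the linearization of~\eqref{system} at $(\tilde u,0)$
has both a negative and a positive eigenvalue. In particular,
$(\tilde u,0)$ is linearly unstable.
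\end{itemize}
\end{theorem}

This is Theorem~1.1 of~\cite{MV}, together with the scalar stability
that is pointed out after its statement. The standing assumptions there
are that $\Omega$ is bounded, that $\partial\Omega$ is Lipschitz and
that $n\ge2$. We need only the first of them.
\medskip

Let us compare the two proofs; we know of no third one. For a given
$\Omega$, the proof in \cite[Section~3.2]{MV} takes
$\sigma=\tau\chi_{B_r(x_0)}$ and solves the nonlinear
problem~\eqref{logistic} by minimization. It then bounds from below the
survival threshold for $\tau$, by the Sobolev inequality if $n\ge3$ and
by the Trudinger inequality if $n=2$. Next, it shows that $\tilde u$
tends to zero uniformly as $\tau$ decreases to the threshold. Finally,
it compares the unused resource $\sigma-\tilde u$ with the fractional
Poincar\'e constant of the ball. (The other example,
in~\cite[Section~3.1]{MV}, changes the domain.)

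Two observations replace these four steps. First, if $\tilde u\ge0$ solves
the \emph{linear} equation $-\Delta\tilde u=\tau\chi_D\,\tilde u$ for a
ball $D\subset\Omega$, then it solves~\eqref{logistic} with
$\sigma:=\tilde u+\tau\chi_D$. Second, the mutant grows as soon as the
fractional energy of $\tilde u$ is smaller than its Dirichlet energy.
When $D$ is close to a boundary point, this inequality follows from
Rellich's theorem.

The ingredients are classical. Comparing the two strategies through the
Rayleigh quotient, with the resident's density as a test function, is
the mechanism behind the selection of slow dispersal in~\cite{Ha,DHMP}.
Weighted principal eigenvalues are a standard tool in this field
(see~\cite{CC}), and prescribing a solution in order to obtain a
coefficient is a common device. The idea of placing the resource in a
small ball is taken from~\cite{MV}, and our $\tau$ is exactly the
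threshold used there. What we add is the combination of these devices
with a weak convergence argument that removes the need for estimates.
In exchange, we obtain no explicit bound on the size of the ball.
\medskip

The same method applies to the two concrete situations examined
in~\cite{MV}, namely small domains and resources confined to a small
ball. It shows that neither the profile nor the height of the resource
matters there. We denote by $\lambda_1(\Omega)$ the first Dirichlet
eigenvalue of $-\Delta$.

\begin{theorem}\label{CONCRETE}
Let $\Omega$ and $s$ be as in Theorem~\ref{MAIN}. There exist
$\Lambda=\Lambda(n,s)>0$ and $\delta=\delta(\Omega,s)>0$ with the
following property. Let $\sigma,\tilde u:\Omega\to[0,+\infty)$ be bounded
and satisfy~\eqref{logistic}, with $\tilde u\not\equiv0$. Assume that
either
\begin{itemize}
\item[{\rm(a)}] $\lambda_1(\Omega)>\Lambda$, or
\item[{\rm(b)}] $n\ge2$ and $\sigma$ vanishes outside a ball of
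radius $\delta$.
\end{itemize}
Then the linearization of~\eqref{system} at $(\tilde u,0)$ has a positive
eigenvalue.
\end{theorem}

The note is arranged as follows. Section~\ref{sec:tools} lists the
textbook facts that we use and describes the linearized system.
Theorem~\ref{MAIN} is proved in Section~\ref{sec:inst}.
Section~\ref{sec:further}, which is not needed for that proof, is devoted
to Theorem~\ref{CONCRETE}.

\section{Mathematical tools and the linearized model}\label{sec:tools}

\subsection{The local and the nonlocal energy}

We write $\|\cdot\|$ for the $L^2$ norm, we extend functions by zero
outside $\Omega$, and we endow $H^1_0(\Omega)$ with the norm
$\|\nabla u\|$. The quadratic form of $(-\Delta)^s$ is
\[
[v]^2:=c\int_{\R^n}\int_{\R^n}\frac{|v(x)-v(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,
\]
where the value of the normalizing constant $c=c(n,s)>0$ plays no role.
The space $H^s_0(\Omega)$ consists of the functions $v\in L^2(\R^n)$ that
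vanish a.e. outside $\Omega$ and have $[v]<+\infty$. We use three
standard facts.

\begin{itemize}
\item[(F1)] The embeddings of $H^1_0(\Omega)$ and $H^s_0(\Omega)$ into
$L^2(\Omega)$ are compact. (These are Rellich's theorem and
\cite[Theorem~7.1]{DPV}, applied in a ball containing $\Omega$.)

\item[(F2)] There is $\kappa=\kappa(n,s)>0$ such that
$[u]^2\le\kappa\,\|u\|^{2-2s}\,\|\nabla u\|^{2s}$ for all
$u\in H^1_0(\Omega)$. (This is H\"older's inequality applied to
$[u]^2=\kappa\int|\xi|^{2s}|\hat u|^2\,d\xi$; see
\cite[Proposition~3.4]{DPV} for this formula.)

\item[(F3)] Let $V\ge0$ be bounded and let $0\le\phi\in H^1_0(\Omega)$
solve $-\Delta\phi=V\phi$. Then $\phi$ is bounded, and in each ball
contained in $\Omega$ it is either positive a.e. or zero a.e. (See
\cite[Theorems~8.15 and~8.19]{GT}. For $n=1$ both claims are elementary.)
\end{itemize}

\subsection{The eigenvalues of the linearization}

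Let $\sigma,\tilde u\ge0$ be bounded and satisfy~\eqref{logistic}. The
linearization of~\eqref{system} at $(\tilde u,0)$ is the triangular
operator
\[
L(u,v):=\Big(\Delta u+(\sigma-2\tilde u)u-\tilde u v,\;\;
-(-\Delta)^s v+(\sigma-\tilde u)v\Big),
\]
defined for $(u,v)\in H^1_0(\Omega)\times H^s_0(\Omega)$. The largest
eigenvalues of its diagonal entries are
\begin{align*}
\alpha&:=\max\Big\{\int_\Omega(\sigma-2\tilde u)u^2-\|\nabla u\|^2\;:\;
u\in H^1_0(\Omega),\ \|u\|=1\Big\},\\
\beta&:=\max\Big\{\int_\Omega(\sigma-\tilde u)v^2-[v]^2\;:\;
v\in H^s_0(\Omega),\ \|v\|=1\Big\}.
\end{align*}
Both maxima are attained, by (F1) and the boundedness of the
coefficients. The maximizers, which we call $u_\alpha$ and $v_\beta$, are
eigenfunctions of the respective entries.

\begin{lemma}\label{LIN}
\begin{itemize}
\item[{\rm(1)}] The number $\alpha$ is an eigenvalue of $L$. If
$\beta>\alpha$, so is $\beta$.
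\item[{\rm(2)}] If $[\tilde u]<\|\nabla\tilde u\|$, then $\beta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $L(u_\alpha,0)=\alpha\,(u_\alpha,0)$. If $\beta>\alpha$, the
quadratic form $\|\nabla u\|^2+\int_\Omega(\beta-\sigma+2\tilde u)u^2$ is
at least $(\beta-\alpha)\|u\|^2$, and also at least
$\|\nabla u\|^2-C\|u\|^2$ for some $C>0$. Hence it is coercive on
$H^1_0(\Omega)$, and by the Lax--Milgram theorem some $u\in H^1_0(\Omega)$
solves
\[
-\Delta u+(\beta-\sigma+2\tilde u)u=-\tilde u\,v_\beta .
\]
Then $L(u,v_\beta)=\beta\,(u,v_\beta)$.

(2) By (F2), $\tilde u\in H^s_0(\Omega)$. Using the definition of $\beta$
and then testing~\eqref{logistic} with $\tilde u$, we get
\[
\beta\,\|\tilde u\|^2\ge\int_\Omega(\sigma-\tilde u)\tilde u^2-[\tilde u]^2
=\|\nabla\tilde u\|^2-[\tilde u]^2>0.\qedhere
\]
\end{proof}

\section{Instability of the local population}\label{sec:inst}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
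Fix $p\in\partial\Omega$ and, for each integer $k\ge1$, an open ball
$D_k\subset\Omega\cap B_{1/k}(p)$.
\medskip

\noindent{\it Step 1: the population and the resource.}
By (F1), $\int_{D_k}u^2$ attains its maximum on the closed unit ball of
$H^1_0(\Omega)$. This maximum is positive, and we call it $1/\tau_k$. Let
$u_k$ be a maximizer. By homogeneity $\|\nabla u_k\|=1$, and replacing
$u_k$ with $|u_k|$ we may assume $u_k\ge0$. Thus
\begin{equation}\label{poincare}
\|\nabla u\|^2-\tau_k\int_{D_k}u^2\ge0\qquad\text{for all }u\in H^1_0(\Omega),
\end{equation}
with equality for $u=u_k$. The first variation at $u_k$ gives
\begin{equation}\label{eigen}
\int_\Omega\nabla u_k\cdot\nabla\psi=\tau_k\int_{D_k}u_k\,\psi
\qquad\text{for all }\psi\in H^1_0(\Omega).
\end{equation}
By (F3), $u_k$ is bounded and, since $\int_{D_k}u_k^2>0$, it is positive
a.e. in $D_k$. We define
\[
\sigma_k:=u_k+\tau_k\,\chi_{D_k}.
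\]
This function is bounded and nonnegative, and~\eqref{eigen} says that
$(\sigma,\tilde u)=(\sigma_k,u_k)$ satisfies~\eqref{logistic}. Let
$\alpha_k$ and $\beta_k$ be the corresponding values of $\alpha$
and~$\beta$.
\medskip

\noindent{\it Step 2: $\alpha_k<0$ for every $k$.}
If $u$ is a maximizer in the definition of $\alpha_k$, then
\[
-\alpha_k=\Big(\|\nabla u\|^2-\tau_k\int_{D_k}u^2\Big)+\int_\Omega u_k\,u^2 .
\]
Both terms are nonnegative, the first by~\eqref{poincare}. If the second
one vanishes, then $u=0$ a.e. in $D_k$, so the first one equals
$\|\nabla u\|^2>0$. Hence $\alpha_k<0$.
\medskip

\noindent{\it Step 3: $\beta_k>0$ for large $k$.}
The support of any $\psi\in C^\infty_c(\Omega)$ has positive distance
from $p$, so the right-hand side of~\eqref{eigen} vanishes for all large
$k$. Since such functions $\psi$ are dense in $H^1_0(\Omega)$ and
$\|\nabla u_k\|=1$, it follows that $u_k\rightharpoonup0$ weakly in
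$H^1_0(\Omega)$. Then $\|u_k\|\to0$ by (F1), and $[u_k]\to0$ by (F2).
Therefore, for large $k$,
\[
[u_k]<1=\|\nabla u_k\|,
\]
and $\beta_k>0$ by Lemma~\ref{LIN}(2).
\medskip

Fix such a $k$ and take $(\sigma,\tilde u):=(\sigma_k,u_k)$. Steps 1
and~2 give (i). Since $\alpha_k<0<\beta_k$, both numbers are eigenvalues
of $L$ by Lemma~\ref{LIN}(1), which gives~(ii).
\end{proof}

\begin{remark}
For any $t>0$, the same proof applies to $\tilde u:=t\,u_k$ and
$\sigma:=t\,u_k+\tau_k\chi_{D_k}$, with the same $k$. So the resource can
be taken as close as we wish, in the uniform norm, to a multiple of the
characteristic function of a ball.
\end{remark}

\section{Further comments on small domains and concentrated
resources}\label{sec:further}

In Section~\ref{sec:inst} the resource was built from the population.
When the resource is given in advance, Lemma~\ref{LIN} still applies, and
the sign of $\tilde u$ takes the place of~\eqref{eigen}.

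\begin{proof}[Proof of Theorem~\ref{CONCRETE}]
By Lemma~\ref{LIN}(1), $\max\{\alpha,\beta\}$ is always an eigenvalue
of~$L$. By Lemma~\ref{LIN}(2), it is therefore enough to show that
$[\tilde u]<\|\nabla\tilde u\|$.

(a) By (F2) and the Poincar\'e inequality,
$[\tilde u]^2\le\kappa\,\lambda_1(\Omega)^{s-1}\|\nabla\tilde u\|^2$. So
we can take $\Lambda:=\kappa^{1/(1-s)}$.

(b) Suppose that no $\delta$ works. Then there are resources $\sigma_k$
vanishing outside balls $B_{1/k}(x_k)$, and nontrivial solutions
$\tilde u_k\ge0$, such that $w_k:=\tilde u_k/\|\nabla\tilde u_k\|$
satisfies $[w_k]\ge1$. Each of these balls meets $\Omega$, because for
$\sigma=0$ testing~\eqref{logistic} with $\tilde u$ gives $\tilde u=0$.
Along a subsequence, $x_k\to p\in\overline\Omega$ and
$w_k\rightharpoonup w\ge0$ weakly in $H^1_0(\Omega)$.

If $0\le\psi\in C^\infty_c(\Omega\setminus\{p\})$, then $\sigma_k\psi=0$
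for large $k$, and so
\[
\int_\Omega\nabla w\cdot\nabla\psi
=\lim_{k}\int_\Omega\nabla w_k\cdot\nabla\psi
=-\lim_{k}\int_\Omega\tilde u_k\,w_k\,\psi\le0 .
\]
As $n\ge2$, a point has zero $H^1$-capacity, so these functions $\psi$ are
dense among the nonnegative elements of $H^1_0(\Omega)$. Letting
$\psi\to w$ we find $\|\nabla w\|^2\le0$, that is, $w=0$. By (F1) and (F2)
we conclude that $[w_k]\to0$ along the subsequence, a contradiction.
\end{proof}

In particular, let $n\ge2$ and $r\le\delta$, and let
$\sigma=\tau\chi_{B_r(x_0)}$ be the resource of~\cite[Section~3.2]{MV}.
Then invasion occurs for every $\tau$ at which the local population
survives, however far $\tau$ is from the threshold.

\end{document}
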